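\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title[The local limit theorem for ladder epochs]{A short proof of the local limit theorem for ladder epochs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 60G50; Secondary 60G40.}

\begin{abstract}
Let $\{S_n\}_{n\ge0}$ be an asymptotically stable random walk with $\PP(S_n>0)\to\rho\in(0,1)$, and let $\tau^-$ be its first weak descending ladder epoch. We give a short proof of the theorem of Vatutin and Wachtel that $n\PP(\tau^-=n)\sim(1-\rho)\PP(\tau^->n)$. The proof is the same for all stable limits and requires no information on the position of the walk conditioned to stay positive.
\end{abstract}
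\maketitle

\section{Introduction and main result}

Let $S_0=0$ and $S_n=X_1+\dots+X_n$, where the $X_k$ are independent copies of a random variable $X$. We consider the ladder epochs
\[
\tau^-:=\min\{n\ge1:S_n\le0\},\qquad \tau^+:=\min\{n\ge1:S_n>0\}.
\]
Their laws are determined by the numbers $q_n:=\PP(S_n\le0)$ through the Sparre Andersen identities \cite[Chapter XII, Section 7]{FE}: for $0\le z<1$,
\begin{equation}\label{SA}
1-\EE z^{\tau^-}=\exp\Bigl\{-\sum_{n\ge1}\frac{q_n}{n}z^n\Bigr\},\qquad
1-\EE z^{\tau^+}=\exp\Bigl\{-\sum_{n\ge1}\frac{1-q_n}{n}z^n\Bigr\}.
\end{equation}
Suppose that
\begin{equation}\label{Spitzer}
\PP(S_n>0)\to\rho\in(0,1)\quad\text{as }n\to\infty.
\end{equation}
A classical consequence of \eqref{SA} and Karamata's Tauberian theorem (Rogozin \cite{Rog71}; see also \cite[Section 8.9]{BGT}) is that, for some slowly varying function $l$,
\begin{equation}\label{tail}
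\PP(\tau^->n)\sim\frac{l(n)}{n^{1-\rho}},\qquad
\PP(\tau^+>n)\sim\frac{1}{\Gamma(\rho)\Gamma(1-\rho)n^{\rho}l(n)}.
\end{equation}

This note is concerned with the local form of \eqref{tail}. Our hypothesis is that, for some constants $c_n>0$ and a non-degenerate stable variable $Y$ of index $\alpha\in(0,2]$,
\begin{equation}\label{stable}
S_n/c_n\overset{d}{\to}Y\quad\text{and}\quad\rho:=\PP(Y>0)\in(0,1).
\end{equation}
This implies \eqref{Spitzer}. As in \cite{VW09}, we call $X$ \emph{$(h,a)$-lattice} if it is concentrated on $a+h\mathbb Z$, where $0\le a<h$ and $h$ is as large as possible. If $X$ is concentrated on no set of this form, it is \emph{non-lattice}.

\begin{theorem}[Vatutin and Wachtel \cite{VW07,VW09}]\label{Tminus}
Assume \eqref{stable} and at least one of the following conditions:
\begin{itemize}
\item[(a)] $X$ is non-lattice;
\item[(b)] $X$ is $(h,0)$-lattice;
\item[(c)] $\EE|S_{\tau^-}|=\infty$ or $\alpha(1-\rho)<1$.
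\end{itemize}
Then, as $n\to\infty$,
\begin{equation}\label{main}
\PP(\tau^-=n)=(1-\rho)\frac{l(n)}{n^{2-\rho}}(1+o(1)).
\end{equation}
\end{theorem}

Theorem \ref{Tminus} contains the main theorem of \cite{VW07}. There $X$ is attracted to a stable law with index $\alpha\ne1$ and skewness $\beta$, where $|\beta|<1$ if $\alpha<1$ and $\EE X=0$ if $\alpha>1$. Such walks need no centring \cite[Chapter XVII, Section 5]{FE}, so \eqref{stable} holds with
\[
\rho=\frac12+\frac1{\pi\alpha}\arctan\Bigl(\beta\tan\frac{\pi\alpha}2\Bigr).
\]
The integral condition imposed in \cite{VW07} for $\beta=1$ is not needed. If $\alpha<2$ and $\beta<1$, then $\alpha(1-\rho)<1$, so every lattice is allowed. In general the ``arithmetic'' hypothesis of \cite{VW07} has to be read as (b): for the simple random walk $\PP(\tau^-=n)=0$ at all odd $n\ge3$. Nothing is lost by this reading, since it is shown in \cite{VW09} that \eqref{main} fails for these walks when none of (a)--(c) holds.

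The same argument gives the companion result of \cite{VW07,VW09} for $\tau^+$.

\begin{theorem}\label{Tplus}
Assume \eqref{stable}. If \textup{(a)} or \textup{(b)} holds, or $\EE S_{\tau^+}=\infty$, or $\alpha\rho<1$, then, as $n\to\infty$,
\[
\PP(\tau^+=n)=\frac{\rho}{\Gamma(\rho)\Gamma(1-\rho)n^{1+\rho}l(n)}(1+o(1)).
\]
\end{theorem}

Special cases were obtained earlier under moment assumptions on $X$ or on the ladder height, by Eppel \cite{Epp}, Alili and Doney \cite{AD99}, and Mogul'skii and Rogozin \cite{MR05}. The proof in \cite{VW07} integrates the left tail of $X$ against the law of $S_{n-1}$ on $\{\tau^->n-1\}$. It treats three ranges of $(\alpha,\beta)$ by different methods. Its ingredients include convergence to the stable meander, asymptotics of the ladder height renewal function, local bounds for the killed walk and, for $\alpha=2$, conditional local limit theorems. In \cite{VW09} the integral condition is removed and the symmetric Cauchy limit is included, by first proving conditional local limit theorems for stable limits. Doney \cite{Don12} builds on \cite{VW09} to treat other levels.

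The proof below uses none of these ingredients. Differentiating \eqref{SA} gives
\begin{equation}\label{identity}
n\PP(\tau^-=n)=q_n\PP(\tau^-\ge n)+\sum_{k=1}^{n-1}\PP(\tau^-=k)(q_n-q_{n-k}).
\end{equation}
The first term on the right has the required asymptotics. The sum is negligible because $|q_n-q_{n-k}|\le Ck/n+o(\PP(\tau^->n))$ for $k\le n/2$, and this bound comes from Fourier inversion for the unconditioned walk.

The individual steps have precedents. Borovkov \cite{Bor04} deduced \eqref{main} from a hypothesis on the sequence $\{q_n\}$ alone, namely convergence of $n^{1-\rho}(\PP(S_n>0)-\rho)$ to a finite limit. Denisov, Tarasov and Wachtel \cite{DTW} pass from expansions of $q_n$ to expansions of $\PP(\tau^->n)$ under moment assumptions. We need no rate of convergence for $q_n$. Differentiation of the space-time version of \eqref{SA} goes back at least to \cite{Epp}. The closest argument is that of Denisov and Wachtel \cite[Section 3]{DW26}. For aperiodic integer-valued walks with zero mean and finite variance they prove the bound \eqref{inc0} below, by the same inversion, and use it in a sum over the values of the passage time, split at $\varepsilon n$. Their aim is a conditional limit theorem for left-continuous walks, and the local asymptotics of the passage time is one of their inputs. Finally, the smoothing in Lemma \ref{Linc} is the classical device of Berry and Esseen, and Lemma \ref{Llower} is a crude one-sided form of a relation between $c_n$ and the ladder variables found in \cite[Section 2]{VW09}.

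\section{Auxiliary results}

\subsection{Notation}

Put
\[
f_n:=\PP(\tau^-=n),\qquad u_n:=\PP(\tau^->n),\qquad\varphi(t):=\EE e^{itX}.
\]
The letter $C$ stands for positive constants, not always the same, which depend only on the law of $X$ and on $\{c_n\}$. By \eqref{tail} and Karamata's theorem,
\begin{equation}\label{trunc}
\EE\min\{\tau^-,n\}=\sum_{k=0}^{n-1}u_k\sim\frac{nu_n}{\rho}.
\end{equation}

We assume \eqref{stable} throughout this section and recall its textbook consequences; see \cite[Chapter XVII]{FE} and \cite[Sections 8.3 and 8.4]{BGT}. The sequence $\{c_n\}$ is regularly varying with index $1/\alpha$ and may be taken increasing. The variable $Y$ has a bounded density $g$, and $\EE e^{isY}=\exp\{-\lambda s^\alpha\}$ for $s\ge0$, where $\operatorname{Re}\lambda>0$. Taking logarithms in the locally uniform convergence $\varphi^n(s/c_n)\to\EE e^{isY}$ gives
\begin{equation}\label{cf}
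n\bigl(1-\varphi(s/c_n)\bigr)\to\lambda s^\alpha\quad\text{uniformly in }s\in[0,1].
\end{equation}

If $X$ is non-lattice, we call every $\Delta>0$ \emph{admissible}. If $X$ is $(h,a)$-lattice, only $\Delta=h$ is admissible. For admissible $\Delta$ we have $|\varphi(t)|<1$ on $(0,\pi/\Delta]$. The local limit theorems of Gnedenko and Stone state that, for such $\Delta$,
\[
c_n\PP(S_n\in(x,x+\Delta])=\Delta g(x/c_n)+o(1)\quad\text{uniformly in }x\in\mathbb R.
\]
We use only the resulting upper bound, in which $C$ does not depend on $\Delta$:
\begin{equation}\label{conc}
\sup_x\PP(S_n\in(x,x+\Delta])\le\frac{C\Delta}{c_n}\quad\text{for }n\ge n(\Delta).
\end{equation}

\subsection{Basic lemmas}

\begin{lemma}\label{Lint}
For every admissible $\Delta$ and all $n\ge n(\Delta)$,
\[
J_n:=\int_0^{\pi/\Delta}|\varphi(t)|^n\,|1-\varphi(t)|\,\frac{dt}{t}\le\frac Cn .
\]
\end{lemma}

\begin{proof}
Let $t_j:=1/c_{2^j}$, so that $t_{j+1}/t_j\to2^{-1/\alpha}$. By \eqref{cf},
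\[
\varphi(st_j)=1-2^{-j}(\lambda s^\alpha+o(1))\quad\text{uniformly in }s\in[0,1].
\]
As $\operatorname{Re}\lambda>0$, there are $\gamma>0$ and $j_0$ such that
\[
|1-\varphi(t)|\le C2^{-j},\quad|\varphi(t)|\le e^{-\gamma2^{-j}}\qquad\text{for }t\in[t_{j+1},t_j],\ j\ge j_0.
\]
Since $\log(t_j/t_{j+1})$ is bounded, the points $t\le t_{j_0}$ contribute to $J_n$ at most
\[
C\sum_{j\ge j_0}2^{-j}e^{-\gamma n2^{-j}}\le2C\int_0^\infty e^{-\gamma nx}\,dx=\frac{2C}{\gamma n}.
\]
For $t_{j_0}\le t\le\pi/\Delta$ the function $|\varphi|$ is bounded away from $1$, so the remaining contribution is exponentially small in $n$.
\end{proof}

\begin{lemma}\label{Linc}
For every admissible $\Delta$, all $n\ge n(\Delta)$ and all $1\le k\le n/2$,
\begin{equation}\label{inc}
|q_n-q_{n-k}|\le C\Bigl(\frac kn+\frac{\Delta}{c_n}\Bigr).
\end{equation}
If $X$ is $(h,0)$-lattice, then, for the same $n$ and $k$,
\begin{equation}\label{inc0}
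|q_n-q_{n-k}|\le C\,\frac kn.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be independent of the walk, with density proportional to $x^{-4}\sin^4(x/4)$. Then $\EE|Z|<\infty$, and the characteristic function $\kappa$ of $Z$ vanishes outside $[-1,1]$. Put $\tilde q_m:=\PP(S_m+\Delta Z\le0)$. By the inversion formula,
\[
\PP(-N<S_m+\Delta Z\le0)=\frac1{2\pi}\int_{-\pi/\Delta}^{\pi/\Delta}\varphi^m(t)\,\kappa(\Delta t)\,\frac{e^{iNt}-1}{it}\,dt.
\]
The factor multiplying $\varphi^m(t)$ under the integral has modulus at most $\pi/|t|$. Subtracting the formulas for $m+1$ and $m$ and letting $N\to\infty$, we get
\begin{equation}\label{step}
|\tilde q_{m+1}-\tilde q_m|\le J_m.
\end{equation}
Next, $[-\Delta|z|,\Delta|z|]$ is covered by at most $2|z|+1$ intervals of the form $(x,x+\Delta]$. Conditioning on $Z$ and using \eqref{conc}, we find that, for large $m$,
\begin{equation}\label{error}
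|q_m-\tilde q_m|\le\PP(|S_m|\le\Delta|Z|)\le(2\EE|Z|+1)\frac{C\Delta}{c_m}.
\end{equation}
Now sum \eqref{step} over $n-k\le m<n$, using Lemma \ref{Lint}, and apply \eqref{error} with $m=n-k$ and $m=n$. Since $m\ge n/2$ and $c_n\le Cc_{n-k}$, this gives \eqref{inc}.

If $X$ is $(h,0)$-lattice, no smoothing is needed. Rescale so that $h=1$. For positive integers $N$,
\[
\PP(-N<S_m\le0)=\frac1{2\pi}\int_{-\pi}^{\pi}\varphi^m(t)\,\frac{e^{iNt}-1}{e^{it}-1}\,dt,
\]
and the last fraction again has modulus at most $\pi/|t|$. Hence $|q_{m+1}-q_m|\le J_m$, and \eqref{inc0} follows by summation.
\end{proof}

It remains to compare the term $\Delta/c_n$ in \eqref{inc} with $u_n$.

\begin{lemma}\label{Llower}
Let $L:=\liminf_{n\to\infty}c_nu_n$. Then $L>0$, and $L=\infty$ under condition \textup{(c)}.
\end{lemma}

\begin{proof}
By Etemadi's inequality \cite[Theorem 22.5]{Bil} and the tightness of $\{S_k/c_k\}$, there is $A>0$ such that, for all $n$,
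\[
\PP\Bigl(\max_{k\le n}|S_k|\ge Ac_n\Bigr)\le3\max_{k\le n}\PP(|S_k|\ge Ac_n/3)\le\frac12.
\]
Since $\PP(X<0)>0$, we have $\EE|S_{\tau^-}|\in(0,\infty]$. Fix $0<b<\EE|S_{\tau^-}|$, put $m:=\lceil Ac_n/b\rceil$, and let $\sigma_m$ be the $m$th weak descending ladder epoch. The pair $(\sigma_m,|S_{\sigma_m}|)$ is a sum of $m$ independent copies of $(\tau^-,|S_{\tau^-}|)$. By the law of large numbers, $|S_{\sigma_m}|\ge bm\ge Ac_n$ with probability tending to one. Therefore $\PP(\sigma_m\le n)\le1/2+o(1)$. Markov's inequality and \eqref{trunc} now give
\[
\frac12-o(1)\le\PP(\sigma_m>n)\le\frac{\EE\min\{\sigma_m,n\}}n\le\frac mn\,\EE\min\{\tau^-,n\}\sim\frac{A}{b\rho}\,c_nu_n.
\]
Thus $L\ge b\rho/(2A)>0$. If $\EE|S_{\tau^-}|=\infty$, then $b$ is arbitrary and $L=\infty$. If $\alpha(1-\rho)<1$, then $c_nu_n$ is regularly varying with positive index $1/\alpha-(1-\rho)$, and again $L=\infty$.
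\end{proof}

\section{Proof of Theorem \ref{Tminus}}\label{Sproof}

We first check that, for a suitable $C$,
\begin{equation}\label{key}
r_n:=\max_{1\le k\le n/2}\Bigl(|q_n-q_{n-k}|-C\,\frac kn\Bigr)^+=o(u_n).
\end{equation}
Under (b) this is immediate from \eqref{inc0}. In all cases \eqref{inc} and Lemma \ref{Llower} give $\limsup r_n/u_n\le C\Delta/L$ for every admissible $\Delta$. Under (a) we let $\Delta\to0$, and under (c) we have $L=\infty$. This proves \eqref{key}.

Applying $z\,d/dz$ to the first identity in \eqref{SA}, we obtain
\[
\sum_{n\ge1}nf_nz^n=\Bigl(1-\sum_{k\ge1}f_kz^k\Bigr)\sum_{j\ge1}q_jz^j,
\]
that is, $nf_n=q_n-\sum_{k=1}^{n-1}f_kq_{n-k}$. Since $1=u_{n-1}+\sum_{k=1}^{n-1}f_k$, this is \eqref{identity}:
\[
nf_n=q_nu_{n-1}+R_n,\qquad R_n:=\sum_{k=1}^{n-1}f_k(q_n-q_{n-k}).
\]
By \eqref{Spitzer} and \eqref{tail}, $q_nu_{n-1}\sim(1-\rho)u_n$. So it suffices to show that $R_n=o(u_n)$.

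Fix $\varepsilon\in(0,1/2)$ and put $m:=\lfloor\varepsilon n\rfloor$. Then $u_m\sim\varepsilon^{\rho-1}u_n$ and $u_{n-m}\sim(1-\varepsilon)^{\rho-1}u_n$. By \eqref{key} and \eqref{trunc},
\begin{equation}\label{small}
\sum_{k\le m}f_k|q_n-q_{n-k}|\le\frac Cn\,\EE\min\{\tau^-,m\}+r_n=\Bigl(\frac{C\varepsilon^\rho}{\rho}+o(1)\Bigr)u_n.
\end{equation}
Since the sequence $\{q_j\}$ converges,
\begin{equation}\label{middle}
\sum_{m<k\le n-m}f_k|q_n-q_{n-k}|\le u_m\sup_{j\ge m}|q_n-q_j|=o(u_n).
\end{equation}
Finally, since $|q_n-q_{n-k}|\le1$,
\begin{equation}\label{large}
\sum_{n-m<k<n}f_k|q_n-q_{n-k}|\le u_{n-m}-u_n=\bigl((1-\varepsilon)^{\rho-1}-1+o(1)\bigr)u_n.
\end{equation}
Adding the three bounds, we get
\[
\limsup_{n\to\infty}\frac{|R_n|}{u_n}\le\frac{C\varepsilon^\rho}{\rho}+(1-\varepsilon)^{\rho-1}-1.
\]
Letting $\varepsilon\to0$ gives $R_n=o(u_n)$. Hence $nf_n\sim(1-\rho)u_n$, which is \eqref{main}.\qed

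\section{Proof of Theorem \ref{Tplus}}

Replace $\tau^-$, $q_n$ and $\rho$ by $\tau^+$, $1-q_n$ and $1-\rho$, and use the second relations in \eqref{SA} and \eqref{tail} instead of the first. Lemma \ref{Linc} is unaffected, because the increments of $1-q_n$ and of $q_n$ have the same modulus. The proof of Lemma \ref{Llower} applies with strict ascending ladder epochs, since $S_{\tau^+}>0$. The argument of Section \ref{Sproof} then yields $n\PP(\tau^+=n)\sim\rho\,\PP(\tau^+>n)$, and the theorem follows from \eqref{tail}.\qed

\section{Discussion and concluding remarks}

The longer proofs in \cite{VW07,VW09} also describe where the walk is just before time $n$ on the event $\{\tau^-=n\}$. Our argument gives no such information. On the other hand, it isolates the role of asymptotic stability. Relations \eqref{identity}, \eqref{middle} and \eqref{large} require only \eqref{Spitzer}, and \eqref{stable} is used only for \eqref{small}.

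Vatutin and Wachtel \cite[Section 5]{VW07} raise the question of proving \eqref{main} under \eqref{Spitzer} alone. For $\rho>1/2$ this can now be done with the help of an inequality of Zaitsev (\cite[Chapter V, Theorem 4.1]{AZ}; see also \cite[Section 1]{Zai}). It states that if $0<q<1$ and a distribution function $G$ satisfies $G(0-)\le q\le G(0)$, then, with an absolute constant $C$,
\begin{equation}\label{Zait}
\sup_x|G^{*(j+1)}(x)-G^{*j}(x)|\le\frac{C}{\sqrt{j\min\{q,1-q\}}},\qquad j\ge1.
\end{equation}

\begin{proposition}
If $\PP(S_n>0)\to\rho\in(1/2,1)$, then \eqref{main} holds with no further assumption on $X$.
\end{proposition}

\begin{proof}
The variable $X$ takes values of both signs, so every $q_k$ lies in $(0,1)$. As $q_k\to1-\rho$, the $q_k$ are bounded away from $0$ and $1$. For $k\le n/2$, apply \eqref{Zait} to the law of $S_k$, with $q=q_k$ and $j=\lfloor n/k\rfloor-1\ge n/(3k)$. Convolution with the law of $S_{n-(j+1)k}$ does not increase the uniform distance, so $|q_n-q_{n-k}|\le C\sqrt{k/n}$. By Karamata's theorem and because $\rho>1/2$, the left-hand side of \eqref{small} is therefore at most
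\[
\frac C{\sqrt n}\,\EE\sqrt{\min\{\tau^-,m\}}=\frac C{\sqrt n}\sum_{k=0}^{m-1}\bigl(\sqrt{k+1}-\sqrt k\bigr)u_k\sim\frac{C\varepsilon^{\rho-1/2}}{2\rho-1}\,u_n.
\]
Combining this with \eqref{middle} and \eqref{large} and letting $\varepsilon\to0$, we again get $R_n=o(u_n)$.
\end{proof}

The simple random walk shows that the proposition does not extend to $\rho=1/2$ without a restriction on periodicity. For $\rho\le1/2$ we do not settle the question outside the domains of attraction of stable laws.

\end{document}
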